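\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\avG}{\langle G\rangle}

\begin{document}

\title[Global fluctuations of Wigner eigenvectors]{Sharp moment conditions for the global fluctuations of the eigenvectors of Wigner matrices}
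\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 60F17}
\keywords{Wigner matrices, eigenvectors, Brownian bridge, fourth moment, tightness}

\begin{abstract}
Let $M_n=n^{-1/2}(v_{ij})$ be a real ($\beta=1$) or complex ($\beta=2$) Wigner matrix with eigenvectors $\bu_1,\dots,\bu_n$. We prove that $X_n(t)=\sqrt{\beta n/2}\sum_{i\le nt}(|\bu_i^*\bx|^2-1/n)$ converges to the Brownian bridge for all unit vectors with $\|\bx\|_\infty\to0$ if and only if $\E|v_{12}|^4<\infty$, $\E v_{12}|v_{12}|^2=0$ and, in the complex case, $\E v_{12}^2=0$. A finite fourth moment alone makes $X_n$ tight for every unit vector, and we give its asymptotic law whenever $\E v_{12}^2$ is real. When $v_{12}$ and $\bar v_{12}$ have the same law, in particular for real matrices, we extend this to arbitrary observables and prove the conjecture of Benaych-Georges on the bivariate Brownian bridge.
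\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M_n=(h_{ij})=n^{-1/2}(v_{ij})$ is an $n\times n$ random matrix of the following type.

\begin{defi}[Wigner matrix]
The matrix $M_n$ is Hermitian and the $v_{ij}$, $i\le j$, are independent. Those with $i<j$ share a law with mean $0$ and $\E|v_{12}|^2=1$. The $v_{ii}$ share a real law with mean $0$ and finite variance. These laws do not depend on $n$. We put $\beta=1$ in the real case, $\beta=2$ in the complex case, and
\[
\sigma=\E v_{12}^2,\qquad \tau=\E v_{12}|v_{12}|^2 ,
\]
the latter when it exists.
\end{defi}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues and $\bu_1,\dots,\bu_n$ any measurable choice of orthonormal eigenvectors. For a deterministic unit vector $\bx=\bx_n$ set
\[
X_n(t)=\sqrt{\frac{\beta n}{2}}\sum_{i=1}^{\lfloor nt\rfloor}\Big(|\bu_i^*\bx|^2-\frac1n\Big),\qquad t\in[0,1].
\]
For the GOE (with $\bx$ real) and the GUE, the eigenvector matrix is Haar distributed and $X_n$ converges weakly in $D[0,1]$ to the Brownian bridge $W^\circ$. Silverstein proposed this convergence as a test of closeness to the Haar measure. He proved it for sample covariance matrices with symmetrically distributed entries and $x_i=\pm n^{-1/2}$ \cite{S90,S20}. For Wigner matrices, Bai and Pan \cite{BP} obtained the corresponding central limit theorem for analytic test functions, which leaves the problem of tightness. Bao, Pan and Zhou \cite{BPZ} proved $X_n\Rightarrow W^\circ$ for $\|\bx\|_\infty\to0$ when the entries have subexponential tails and share four moments with the GOE or GUE.

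Later work removed the moment matching for related statistics, assuming that all moments are finite. Erd\H{o}s and Schr\"oder \cite{ES} found the finite-dimensional limits for a coordinate vector $\bx$ and left tightness as an open question. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} treated $\tr f(M_n)A$ for $A$ of high rank, with regular test functions or sharp mesoscopic windows. Processes built from a single eigenvector are studied in \cite{BR}.

Our first result gives the exact range of validity of the theorem of \cite{BPZ}.

\begin{thm}\label{th.1}
Let $M_n$ be a real (resp.\ complex) Wigner matrix, and let $\bx$ range over sequences of real (resp.\ complex) unit vectors.

(1) One has $X_n\Rightarrow W^\circ$ for every sequence with $\|\bx\|_\infty\to0$ if and only if
\[
\E|v_{12}|^4<\infty,\qquad \tau=0,\qquad\text{and, in the complex case, }\sigma=0 .
\]

(2) One has $X_n\Rightarrow W^\circ$ for every sequence if and only if $M_n$ is the GOE (resp.\ GUE).
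\end{thm}

We can also say what replaces the bridge when these conditions fail. Let $A=A_n$ be a deterministic Hermitian matrix with $\tr A=0$ and $\|A\|_{HS}\le1$, and put
\[
X_n^A(t)=\sqrt n\sum_{i=1}^{\lfloor nt\rfloor}\bu_i^*A\bu_i .
\]
Thus $X_n=\sqrt{\beta/2}\,X_n^A$ for $A=\bx\bx^*-I/n$. Let $F_{sc}$ be the semicircle distribution function on $[-2,2]$, let $p_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$ be its orthonormal polynomials, and let
\[
\phi_k(t)=\int_{-2}^{F_{sc}^{-1}(t)}p_k\,dF_{sc},\qquad k\ge1 .
\]
By Parseval's identity, $\sum_{k\ge1}g_k\phi_k$ is a Brownian bridge if the $g_k$ are independent $N(0,1)$ variables. We take them independent of $M_n$. For real $\sigma$ define
\begin{gather*}
\alpha_1=\sum_{i,j}A_{ji}v_{ij},\qquad
\alpha_2=\frac1{\sqrt n}\sum_{i\ne j}A_{ii}(|v_{ij}|^2-1),\qquad
\alpha_3=\frac1n\sum_{i\ne j}A_{ji}\,\E v_{ij}|v_{ij}|^2,\\
s_2^2=\sum_{i\ne j}(|A_{ij}|^2+\sigma^2A_{ij}^2),\qquad
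s_k^2=\sum_{i,j}(|A_{ij}|^2+\sigma^kA_{ij}^2)\quad(k\ge3),\\
W_n^A=\alpha_1\phi_1+\alpha_2\phi_2+\alpha_3\phi_3+\sum_{k\ge2}s_kg_k\phi_k .
\end{gather*}
A sequence of processes is \emph{$C$-tight} if it is tight in the Skorokhod topology and all its accumulation points have continuous paths.

\begin{thm}\label{th.2}
Assume $\E|v_{12}|^4<\infty$ and one of the following.

\emph{(H1)} $A=\bx\bx^*-I/n$ for an arbitrary unit vector $\bx\in\mathbb C^n$.

\emph{(H2)} $v_{12}$ and $\bar v_{12}$ have the same law, and $A$ is arbitrary as above.

\noindent Then $(X_n^A)_{n\ge1}$ is $C$-tight. If $\sigma$ is real, which is automatic under \emph{(H2)}, then
\[
\E\Phi(X_n^A)-\E\Phi(W_n^A)\to0
\]
for every bounded continuous function $\Phi$ on $D[0,1]$.
\end{thm}

For example, if $M_n$ and $\bx$ are real, $\|\bx\|_\infty\to0$ and $n^{-1}(\sum_ix_i)^2\to a$, then $X_n\Rightarrow W^\circ+a\tau\phi_3/\sqrt2$. The choice $\bx=(1,0,\dots,0)^T$ answers the question of \cite{ES} for identically distributed entries.

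The last result concerns the two-parameter process
\[
B_n(s,t)=\sqrt{\frac\beta2}\sum_{j\le ns}\sum_{i\le nt}\Big(|\bu_i(j)|^2-\frac1n\Big).
\]
For Haar matrices it converges to the bivariate Brownian bridge, the centered Gaussian process with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$ \cite{DR}. Benaych-Georges \cite{BG}, following a question of Chafa\"{\i}, proved the same for Wigner matrices whose entries have a density, finite moments of all orders, and twelve Gaussian moments off the diagonal (ten on it). He conjectured that matching the moments of orders $1$, $2$ and $4$ is necessary and sufficient.

\begin{thm}\label{th.3}
Assume that $v_{12}$ and $\bar v_{12}$ have the same law. If $\E|v_{12}|^4<\infty$, then $B_n$ converges weakly in $D([0,1]^2)$ to the continuous centered Gaussian process with covariance
\[
\frac\beta2(s\wedge s'-ss')\sum_{k\ge1}\kappa_k\phi_k(t)\phi_k(t'),
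\]
where $\kappa_1=\E v_{11}^2$, $\kappa_2=\E|v_{12}|^4-1$, and $\kappa_k=1+\sigma^k$ for $k\ge3$. If $\E|v_{12}|^4=\infty$, then $(B_n)_{n\ge1}$ is not tight. Hence $B_n$ converges to the bivariate Brownian bridge if and only if
\[
\E v_{11}^2=2/\beta,\qquad \sigma=2-\beta,\qquad \E|v_{12}|^4=4-\beta .
\]
\end{thm}

\begin{rem}
This proves the conjecture for all real Wigner matrices, and for complex ones with a conjugation invariant law. The second moments must be read as including $\E v_{11}^2$ and $\sigma$. We have not removed the conjugation invariance from \emph{(H2)} and Theorem \ref{th.3}, and we do not identify the limit for nonreal $\sigma$. Theorem \ref{th.1} has no such restrictions.
\end{rem}

As in \cite{S90,BG,BPZ}, the proof consists of identifying the continuous accumulation points and proving tightness. The first part uses polynomial statistics. For smooth test functions, the non-Gaussian term, the third moment shift and the Chebyshev form of the variance were found in various settings in \cite{LP,PRS,KY,CES}.

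The main work is tightness, for which \cite{BPZ} compares $M_n$ with the Gaussian matrix. We make no comparison. We truncate each entry at a level depending on $\bx$ and bound the moments of the Green function by deleting one row at a time, in the spirit of fluctuation averaging \cite{EYY}. The bound is not optimal, but it is integrable in the imaginary part of the spectral parameter and loses no power of $n$. An inversion formula of the kind used in \cite{ES} then gives tightness. General observables are reduced to matrices of rank one by averaging over permutations. This use of exchangeability comes from Bauerschmidt, Knowles and Yau \cite[Section 8]{BKY}; we need a Banach space version that requires only second moments.

Section 2 collects preliminaries, and Section 3 identifies the accumulation points. Tightness is proved in Section 4 under (H1) and in Section 5 under (H2). Section 6 treats necessity.

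We write $\be_i$ for the coordinate vectors, $\be=n^{-1/2}(1,\dots,1)^T$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $C$ may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, it has probability at least $1-n^{-D}$ for large $n$, uniformly in the parameters involved.

\section{Preliminaries}

Until Section 6 we assume $\E|v_{12}|^4<\infty$. By the theorems of Wigner and Bai--Yin \cite[Theorems 2.5 and 5.2]{BS}, the empirical spectral distribution tends to $F_{sc}$ and the extreme eigenvalues tend to $\pm2$. Hence
\begin{equation}\label{eq.loc}
\max_i|\lambda_i-F_{sc}^{-1}(i/n)|\to0\quad\text{in probability}.
\end{equation}
We use two inequalities for martingale differences $d_j$, with $2\le p<\infty$. The first is the Burkholder--Rosenthal inequality \cite{Bu},
\begin{equation}\label{eq.ros}
\E\Big|\sum d_j\Big|^p\le C_p\,\E\Big(\sum\E(|d_j|^2\mid d_1,\dots,d_{j-1})\Big)^{p/2}+C_p\sum\E|d_j|^p .
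\end{equation}
The second holds when the $d_j$ take values in a space $L^p(\mu;\mathcal H)$, with $\mathcal H$ a Hilbert space \cite[Chapter 10]{Pi}:
\begin{equation}\label{eq.type}
\E\Big\|\sum d_j\Big\|^2\le C_p\sum\E\|d_j\|^2 .
\end{equation}

\begin{lem}[Truncation]\label{lem.trunc}
There is a sequence $\delta_n\to0$ with the following property. Given a unit vector $\bx$ and $K\ge1$, there is a Hermitian matrix $M_n'=n^{-1/2}(v'_{ij})$, with independent entries on and above the diagonal, such that $\Pp(M_n'\ne M_n)\le CK^{-4}+o(1)$. As vectors in $\mathbb R^2$, $v'_{ij}$ and $v_{ij}$ have the same mean and covariance. Moreover $|v'_{ij}|\le\delta_n\sqrt n$ for all $i,j$, and for $i\ne j$
\begin{equation}\label{eq.trunc}
\E|v'_{ij}|^4\le C,\qquad (|x_i|+|x_j|)|v'_{ij}|\le Cn^{1/4},\qquad |x_ix_jv'_{ij}|\le CK .
\end{equation}
For $\bx=\be$ and $K=1$, the entries remain identically distributed, conjugation invariance is preserved, $\Pp(M_n'\ne M_n)\to0$, and $\|v_{12}'-v_{12}\|_4\to0$. We call this case the uniform truncation.
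\end{lem}

\begin{proof}
Let $v$ be an entry and $L$ a level with $L^2\ge\max(1,\E|v|^2)$. Put $q=L^{-2}\E(|v|^2;|v|>L)$. If $q=0$ we keep $v$. Otherwise let $\Omega$ be the union of $\{|v|>L\}$ and an independent event of probability $q$. Then $q\le\Pp(\Omega)\le2q$ and $\E(|v|^2\mid\Omega)\le2L^2$. On $\Omega$ replace $v$ by $\mu+\Sigma^{1/2}\varepsilon$, where $\mu$ and $\Sigma$ are its conditional mean and covariance, and $\varepsilon$ is an independent pair of random signs. The new variable $v'$ has the same mean and covariance as $v$, and $|v'|\le CL$. Also $\E(|v'|^4;\Omega)\le CL^4q\le C\E(|v|^4;|v|>L)$.

Choose $\delta\to0$ so slowly that $\delta\sqrt n\to\infty$ and
\[
\delta^{-4}\E(|v_{12}|^4;|v_{12}|>\delta\sqrt n)+\delta^{-2}\E(v_{11}^2;|v_{11}|>\delta\sqrt n)\to0 .
\]
Take $L=\delta\sqrt n$ on the diagonal. Off the diagonal take the minimum of $\delta\sqrt n$, $n^{1/4}/(|x_i|+|x_j|)$ and $K/|x_ix_j|$; it is at least $1$ for large $n$. The diagonal entries are changed with total probability $o(1)$. Off the diagonal, sum the bound $2L^{-4}\E(|v|^4;|v|>L)$ over $i,j$ for each of the three levels. Since $\sum|x_i|^4\le1$, this gives $o(1)$, $o(1)$ and $CK^{-4}$ respectively. Put $\delta_n=C\delta$. For $\bx=\be$ only the first level is active, which gives the last assertions.
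\end{proof}

When we work with a truncated matrix we drop the primes. All random variables are then bounded by powers of $n$. Bounds that hold w.o.p.\ may therefore be used inside expectations and conditional expectations, with an error $O(n^{-D})$ that we do not display.

For $z=E+\ii\eta$ let $G=(M_n-z)^{-1}$, $\avG=n^{-1}\tr G$ and $G_{\ba\bb}=\ba^*G\bb$. Let $G^{(i)}$ be the Green function of the minor without row and column $i$, extended by zeros. Let $\bh_i$ be column $i$ of $M_n$ with its $i$-th entry set to zero, and let $\E_i$ denote expectation over column $i$. Put
\[
m_i=-\frac1{z+\langle G^{(i)}\rangle},\qquad Z_i=\bh_i^*G^{(i)}\bh_i-\langle G^{(i)}\rangle-h_{ii},
\]
where $\langle G^{(i)}\rangle=n^{-1}\tr G^{(i)}$. Block inversion gives
\begin{equation}\label{eq.schur}
G=G^{(i)}+G_{ii}(\be_i-G^{(i)}\bh_i)(\be_i^*-\bh_i^*G^{(i)}),\qquad \frac1{G_{ii}}=\frac1{m_i}-Z_i .
\end{equation}
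We also use the interlacing bound $|\avG-\langle G^{(i)}\rangle|\le\pi/(n\eta)$ and Ward's identity $\|G\ba\|^2=\|G^*\ba\|^2=\eta^{-1}\Im G_{\ba\ba}$.

The next two lemmas concern truncated matrices. They follow the usual pattern for local laws with few moments (compare \cite{GNT}), and we prove them in the form needed.

\begin{lem}\label{lem.lde}
Fix $i$ and write $\bh=\bh_i=(h_j)$.

(1) For all $\epsilon,D>0$ there is $k$ such that, for large $n$ and each deterministic $\by$, with probability at least $1-n^{-D}$,
\[
|\bh^*\by|\le n^\epsilon\big(n^{-1/2}\|\by\|+n^{-1/4}\|\by\|_\infty\big)+k\max_j|h_jy_j| .
\]

(2) Let $B$ be deterministic, with vanishing $i$-th row and column. Suppose that its entries are $O(1)$ and that its rows and columns have squared norm $O(n^{9/10})$. For each fixed $\epsilon>0$, w.o.p.,
\[
|\bh^*B\bh-n^{-1}\tr B|+\|B\bh\|_\infty+\|B^*\bh\|_\infty\le\epsilon .
\]
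\end{lem}

\begin{proof}
Let $\theta=n^{-1/4+\epsilon/2}$ and write $\bh=\bh'+\bh''$, where $h_j'$ is the centered version of $h_j\mathbf 1_{\{|h_j|\le\theta\}}$. The centering constants are $O(n^{-5/4})$, and $\E|h_j'|^2=n^{-1}+O(n^{-3/2})$ for $j\neq i$. Since $\Pp(|h_j|>\theta)\le Cn^{-1-2\epsilon}$, more than $k$ entries exceed $\theta$ with probability at most $(Cn^{-2\epsilon})^k$. By \eqref{eq.ros},
\[
\|\bh'^*\by\|_p\le C_p\big(n^{-1/2}\|\by\|+n^{1/p}\theta\|\by\|_\infty\big).
\]
Markov's inequality with large $p$ proves (1).

For (2) take $\theta=n^{-1/5}$ and $p\ge10$. Every partial sum of $\sum_lB_{jl}h_l'$ or $\sum_l\bar h'_lB_{lj}$ has $L^p$ norm $O(n^{-1/20})$. Apply \eqref{eq.ros} to the two triangular parts and the diagonal part of $\bh'^*B\bh'$. It shows that $\bh'^*B\bh'-n^{-1}\tr B$ also has $L^p$ norm $O(n^{-1/20})$. Finally $\sum_j|h_j''|\le k\delta_n+Cn^{-1/4}=o(1)$ with probability $1-n^{-D}$, so the terms containing $\bh''$ are $o(1)$.
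\end{proof}

\begin{lem}\label{lem.weak}
Let $\mathbf S=\{E+\ii\eta:|E|\le4,\ n^{-9/10}\le\eta\le2\}$ and fix $\epsilon>0$. Then w.o.p., for all $z\in\mathbf S$ and all $i,j,l$,
\[
|G_{jl}|+|G^{(i)}_{jl}|+|m_i|\le C,\qquad |G_{ii}-\avG|\le\epsilon .
\]
\end{lem}

\begin{proof}
Call $z$ \emph{$L$-regular} if all entries of $G$ and of all the $G^{(i)}$ are bounded by $L$. Take $\epsilon$ small and fix an $n^{-4}$-net of $\mathbf S$. Apply Ward's identity and Lemma \ref{lem.lde}(2) conditionally on the minors. We find that w.o.p., at every $8$-regular point of the net, $|Z_i|$ and all entries of $G^{(i)}\bh_i$ and $\bh_i^*G^{(i)}$ are at most $\epsilon$.

At such a point put $w=-z-\avG$. Then $|1/G_{ii}-w|\le2\epsilon$, so $|w\avG-1|\le16\epsilon$. As $|z|<4.5$, this forces $|\avG|\le5$, and hence $|w|\ge0.19$. Therefore $|G_{ii}|\le6$, $|m_i|\le6$ and $G_{ii}=1/w+O(\epsilon)$. By \eqref{eq.schur}, $|G_{ij}|\le6\epsilon$ for $i\ne j$, and $|G_{jl}^{(i)}-G_{jl}|\le6\epsilon^2$ for $j,l\ne i$. So the point is $7$-regular.

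Points with $\eta\ge1$ are $7$-regular, and the Green functions are $n^2$-Lipschitz on $\mathbf S$. Thus regularity propagates through the net, and the bounds extend to $\mathbf S$.
\end{proof}

In particular, for $z\in\mathbf S$, w.o.p.,
\begin{equation}\label{eq.Z}
\|G^{(i)}\|_{HS}^2\le Cn/\eta,\qquad \E_i|Z_i|^2\le C/(n\eta).
\end{equation}

\section{Identification of the $C[0,1]$-supported accumulation points}

Consider the process indexed by the energy and the polynomial statistics,
\[
Y_n(E)=\sqrt n\sum_{\lambda_i\le E}\bu_i^*A\bu_i\quad(|E|\le3),\qquad \zeta_k=\sqrt n\,\tr Ap_k(M_n).
\]
For $l\ge1$ put
\[
N_l=\sqrt n\sum A_{i_li_0}h_{i_0i_1}\cdots h_{i_{l-1}i_l},
\]
where $i_0,\dots,i_l$ are distinct, except that $i_l=i_0$ is allowed when $l\ne2$. Note that $\zeta_1=N_1=\alpha_1$. Theorem \ref{th.2} follows from two lemmas.

\begin{lem}\label{lem.tight}
Under \emph{(H1)} or \emph{(H2)}, $(Y_n)_{n\ge1}$ is $C$-tight, and
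\[
\sup_t|X_n^A(t)-Y_n(F_{sc}^{-1}(t))|\to0\quad\text{in probability}.
\]
\end{lem}

\begin{lem}\label{lem.poly}
Let $\sigma$ be real, and let $A$ be any traceless Hermitian matrix with $\|A\|_{HS}\le1$.

(1) For $l\ge2$, $\zeta_l-N_l-\mathbf 1_{\{l=2\}}\alpha_2-\mathbf 1_{\{l=3\}}\alpha_3\to0$ in probability.

(2) The vectors $(\alpha_1,\alpha_2,N_2,\dots,N_k)$ and $(\alpha_1,\alpha_2,s_2g_2,\dots,s_kg_k)$ have the same weak limits along subsequences. The same holds jointly for finitely many matrices $A$, with the Gaussian covariances obtained from $s_l^2$ by polarization.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th.2}]
Lemma \ref{lem.tight} gives $C$-tightness. The sequence $W_n^A$ is tight in $C[0,1]$, since the $\alpha_k$ are bounded in $L^2$ and the Gaussian series has increments of variance at most $2|t-t'|$. When $\|M_n\|_{op}<3$,
\begin{equation}\label{eq.parts}
\zeta_k=-\int_{-3}^3p_k'(E)Y_n(E)\,dE .
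\end{equation}
The same functional applied to $W_n^A\circ F_{sc}$ returns the coefficient of $\phi_k$. These functionals separate the points of $C[-3,3]$, so their joint law determines the law of a continuous process. By Lemma \ref{lem.poly}, $Y_n$ and $W_n^A\circ F_{sc}$ have the same limit along any subsequence on which both converge.
\end{proof}

The rest of this section proves Lemma \ref{lem.poly}.

\begin{proof}[Proof of Lemma \ref{lem.poly}(1)]
We use the uniform truncation, which changes $\alpha_3$ by $o(1)$. Expand $\sqrt n\tr AM_n^k$ over walks $(i_0,\dots,i_k)$ and sort them by shape, that is, by the coincidences among the indices. Let $\cG$ be the graph of a shape, loops allowed, and let $r_e$ be the number of passages through the edge $e$. Write the product of the $r_e$ factors attached to $e$ as its mean plus a centered variable, and multiply out. We obtain boundedly many sums $\mathcal S$, indexed by a shape and by the set $\cF$ of edges carrying a centered variable. We may assume that $\cF$ contains all edges with $r_e=1$.

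For an edge that is not a loop, the squared mean is $O(n^{-\min(r_e,4)})$ and the variance is $O(n^{-\min(r_e,2)})$. For a loop they are $O(n^{-2})$ and $O(n^{-1})$. The variance bounds gain a factor $o(1)$ for non-loops with $r_e\ge3$ and for loops with $r_e\ge2$. Put
\[
\omega=\#\{e\in\cF:r_e\ge2\}+\sum_{e\notin\cF}\min(r_e-2,2),
\]
where loops are omitted from both terms. Suppose that $\cF$ spans $q$ vertices and has $c$ components, and that $\cG$ has $q'$ further vertices. Let $j=1$ for a closed walk and $j=2$ for an open one.

Labellings with different images of $\cF$ contribute orthogonal terms. Apply the Cauchy--Schwarz inequality to the $q'$ remaining labels, and note that the sum of $|A_{i_ki_0}|^2$ over all labellings is at most $n^{q+q'-j}$. This gives
\[
\E|\mathcal S|^2\le Cn^{\kappa},\qquad
\kappa=1+2q'+q-j-|\cF|-2|\cG\setminus\cF|-\omega=3-j-c-\gamma-2\gamma'-\omega .
\]
Here $|\cdot|$ counts edges, $\gamma$ is the cyclomatic number of $\cF$, and $\gamma'$ is that of $\cG$ after contracting each component of $\cF$. Only $\kappa\ge0$ matters. Recall that a bridge of $\cG$ has odd multiplicity exactly when it separates $i_0$ from $i_k$. There are four cases.

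(i) $j=2$, $c=0$. Then $\cG$ is a tree and $\omega=1$. The edge $\{i_0,i_k\}$ is triple and all other edges are double.

(ii) $j=2$, $c\ge1$. Then $\cG$ is a tree and $\omega=0$. The set $\cF$ is the path from $i_0$ to $i_k$, traversed once, and all other edges are double.

(iii) $j=1$, $c=0$. Either $\cG$ is a tree, so that each edge is crossed equally often in both directions, or all non-loops are double. As $\sigma$ is real, the product of the means does not depend on the labels. So $\mathcal S$ is a multiple of $\tr A=0$.

(iv) $j=1$, $c\ge1$. If $\gamma=0$, then $\cG$ is a tree and $\cF$ is one edge, with $r_e\geq 2$. If $\gamma=1$, then $\cF$ is the unique cycle of $\cG$, possibly a loop. In both situations $\kappa=0$ and the other edges are double bridges. By the gain in the variance bounds, we need only keep a double edge $\cF$ in the first situation, and a cycle traversed once in the second. If $i_0$ is not a vertex of $\cF$, the sum of $A_{i_0i_0}$ over its admissible labels is $O(1)$, because $\tr A=0$. The Cauchy--Schwarz bound allowed $O(\sqrt n)$ for this sum, so then $\E|\mathcal S|^2=O(1/n)$.

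Each surviving walk thus consists of a core of some length $l$, with an excursion on a tree of double edges inserted at each of its $l+1$ times. The core is a term of $N_l$, or the centered walk $(a,b,a)$ giving $\alpha_2$, or the mean of the walk $(a,b,a,b)$ giving $\alpha_3$. Summation over the labels of the trees gives a factor $1+O(1/n)$. The number $c_{kl}$ of ways to insert the excursions is the number of nonnegative $\pm1$ paths of length $k$ from $0$ to $l$. Hence
\[
\sqrt n\tr AM_n^k=\sum_{l=1}^kc_{kl}\big(N_l+\mathbf 1_{\{l=2\}}\alpha_2+\mathbf 1_{\{l=3\}}\alpha_3\big)+o_{L^2}(1).
\]
The recursion $\lambda p_l=p_{l+1}+p_{l-1}$ gives $\lambda^k=\sum_lc_{kl}p_l(\lambda)$. Inverting this triangular system proves (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.poly}(2)]
We follow the invariance principle for homogeneous sums \cite{NPR}, and use the original entries. The basic observation is the following, for $l\ge2$:

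\smallskip
\noindent$(*)$ If one of the interior labels $i_1,\dots,i_{l-1}$ is fixed, the squared coefficients of the corresponding monomials of $N_l$, viewed as a polynomial in the $v_{ij}$, sum to at most $n^{1-l}n^{l-2}=1/n$.
\smallskip

Every edge of a path has an interior endpoint. So the terms of $N_l$ containing a given edge have squared coefficients of total $O(1/n)$, and the same holds for $\alpha_2$. Let $\mathcal E$ be the set of the at most $\sqrt n$ edges with $|A_{ij}|>n^{-1/4}$, $i\ne j$. Deleting from $\alpha_2,N_2,\dots,N_k$ all terms that meet $\mathcal E$ costs $O(n^{-1/4})$ in $L^2$. The part of $\alpha_1$ that comes from $\mathcal E$ and the diagonal is then independent of everything else, and we set it aside.

The remaining vector is affine in each $\bw_e=(\Re v_e,\Im v_e,|v_e|^2-1)$. Replace the $\bw_e$, one at a time, by centered Gaussian vectors with the same covariance. Let $\iota_e^2$ be the sum of the squared coefficients of the terms containing $e$. Then $\sum\iota_e^2\le C$ and $\max\iota_e\le Cn^{-1/4}$. The coefficient $D_e$ of $\bw_e$ has entries that are deterministic or multilinear in the other $v$'s, so iterating \eqref{eq.ros} gives $\|D_e\|_4\le C\iota_e$. For a test function with three bounded derivatives, one replacement costs at most the sum of
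\[
C\,\E\min\big(|D_e|^2|\bw|^2,|D_e|^3|\bw|^3\big)\le C\iota_e^2\big(\E(|\bw|^2;|\bw|>n^{1/8})+n^{1/8}\iota_e\big)=o(\iota_e^2)
\]
over the two choices of $\bw$. The total cost is $o(1)$.

After the replacement, the remaining parts of $\alpha_1,\alpha_2$ lie in the first Wiener chaos and $N_l$ lies in the $l$-th. Split the kernel of $N_l$ into boundedly many pieces according to the orientations of the edges and the Gaussian coordinates used. View a piece as a matrix by dividing its $l$ edges into two nonempty groups. Two consecutive edges lie in different groups, so the matrix is block diagonal with respect to the label of an interior vertex. By $(*)$ its operator norm is $O(n^{-1/2})$. Hence all nontrivial contractions of the symmetrized kernel have norm $O(n^{-1/2})$.

By the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}, a vector of multiple Wiener integrals with vanishing contractions and converging covariances has a Gaussian limit. Components in different chaoses are uncorrelated, so they become independent.

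It remains to compute $\E N_l^2$. An open path is correlated only with itself and its reversal, which gives $\sum_{i\ne j}(|A_{ij}|^2+\sigma^lA_{ij}^2)+o(1)$. For $l\geq 3$, closed paths with the same starting point give $(1+\sigma^l)\sum_iA_{ii}^2+o(1)$. Those with different starting points give $O(n^{-1}|\sum_{i\ne j}A_{ii}A_{jj}|)=O(1/n)$. Thus $\E N_l^2=s_l^2+o(1)$. For finitely many matrices $A$, take the union of the sets $\mathcal E$ and argue in the same way.
\end{proof}

\section{Tightness of $(X_n)_{n\ge1}$}

Put $\eta_0=2n^{-3/5}$, let $P_\lambda$ be the eigenprojections of $M_n$, and set
\[
f(z)=\sqrt n\tr AG(z),\qquad r_E(\lambda)=\mathbf 1_{\{\lambda\le E\}}-\frac12-\frac1\pi\arctan\frac{E-\lambda}{\eta_0}.
\]
Note that $|r_E(\lambda)|\le\min(1,\eta_0/|E-\lambda|)$. We shall verify three statements for the truncated matrices. In the last two, convergence is in probability on the event $\{\|M_n\|_{op}<3\}$.

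\smallskip
({\bf I}) $\E\sup_{|E|\le3}|f(E+\ii\eta)|\le C\eta^{-7/8}$ for $\eta_0\le\eta\le1$.

({\bf II}) $\sup_{|E|\le3}\sqrt n\,|\tr Ar_E(M_n)|\to0$.

({\bf III}) $\sqrt n\max_\lambda\tr|P_\lambda AP_\lambda|\to0$.

\begin{lem}\label{lem.crit}
Suppose that for each $\varepsilon>0$ there is a truncated matrix that satisfies \emph{(I)--(III)} and differs from $M_n$ with probability at most $\varepsilon+o(1)$. Then the conclusions of Lemma \ref{lem.tight} hold.
\end{lem}

\begin{proof}
We work on the event that the two matrices agree and have norm less than $3$. Let
\[
Y_{n,\eta}(E)=\sqrt n\sum_i\bu_i^*A\bu_i\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_i}\eta\Big).
\]
Then $\pi\partial_\eta Y_{n,\eta}=\Re f$ and $\pi\partial_EY_{n,\eta}=\Im f$. Put $\widetilde Y_{n,\eta}(E)=\pi^{-1}\int_{-3}^E\Im f(E'+\ii\eta)\,dE'$. Since $Y_n(-3)=0$,
\begin{equation}\label{eq.smooth}
\sup_E|Y_n-\widetilde Y_{n,\eta}|\le2\sup_E\sqrt n|\tr Ar_E(M_n)|+\frac2\pi\int_{\eta_0}^\eta\sup_E|f(E+\ii\eta')|\,d\eta' .
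\end{equation}
The first term tends to zero by (II). By (I), the second has expectation at most $C\eta^{1/8}$, and the Lipschitz constant of $\widetilde Y_{n,\eta}$ has expectation at most $C\eta^{-7/8}$. Hence $Y_n$ is $C$-tight. By (III), $X_n^A(i/n)-Y_n(\lambda_i)\to0$ uniformly in $i$, for any choice of the eigenvectors. Now use \eqref{eq.loc}.
\end{proof}

In the rest of this section $M_n$ is truncated according to $\bx$ and $K$, and constants may depend on $K$. Let
\[
\mathcal X=\{\ba\in\mathbb C^n:|a_i|\le|x_i|\text{ for all }i\}.
\]
The following is the main estimate of the paper.

\begin{lem}\label{lem.main}
Let $z\in\mathbf S$ and $\max(1,\eta^{-1})\le R\le n^{13/20}$. Suppose that for each $\ba\in\mathcal X$ we have $\|G\ba\|^2\le R$ w.o.p. Then for $\ba,\bb\in\mathcal X$ with disjoint supports and every even $p\ge4$,
\[
\|\sqrt n\,G_{\ba\bb}\|_p\le C_pR^{3/4}.
\]
Moreover, $\|G^{(i)}\bb\|^2+\|G^{(i)*}\bb\|^2\le CR$ w.o.p., for all $i$ and each $\bb\in\mathcal X$.
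\end{lem}

\begin{proof}
Put $\chi=n^{-1/4}R^{1/8}$. The upper bound on $R$ gives
\begin{equation}\label{eq.chi}
\sqrt{R/n}\le\chi\le n^{-1/6},\qquad R\chi\le n^{-1/160}R^{3/4}.
\end{equation}
Below, $\epsilon>0$ is sufficiently small in terms of $p$.

\emph{Step 1: bounds with overwhelming probability.} For $\bb\in\mathcal X$ let $\by^i=G^{(i)}\bb$, $\xi_i=\bh_i^*\by^i$ and $\xi_*=\max_i|\xi_i|$. By \eqref{eq.schur},
\begin{equation}\label{eq.y}
(G\bb)_i=G_{ii}(b_i-\xi_i),\qquad \by^i=G\bb-(b_i-\xi_i)G\be_i .
\end{equation}
Lemma \ref{lem.weak} therefore gives, w.o.p.,
\[
\|\by^i\|\le C(1+\xi_*)R^{1/2},\qquad |y_j^i|\le C\big(|x_j|+\xi_*+|x_i||G_{ji}|\big).
\]
By \eqref{eq.trunc}, $|h_{ji}y_j^i|\le C(n^{-1/4}+\delta_n\xi_*)$. Lemma \ref{lem.lde}(1) now shows that, with probability at least $1-n^{-D}$,
\[
\xi_*\le Cn^{\epsilon/2}\chi(1+\xi_*)+Ck(n^{-1/4}+\delta_n\xi_*).
\]
The terms containing $\xi_*$ on the right can be absorbed on the left. Next apply Lemma \ref{lem.lde}(1) to $G_{ji}=-G_{ii}(G^{(i)}\bh_i)_j$, $j\ne i$. As $|x_ih_{li}|\le Cn^{-1/4}$, it gives $|x_i||G_{ji}|\le Cn^{\epsilon/2}\chi$. We conclude that w.o.p.
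\begin{equation}\label{eq.apriori}
|\xi_i|\le n^\epsilon\chi,\qquad \|\by^i\|^2\le CR,\qquad |y^i_j|\le\max(C|x_j|,n^\epsilon\chi).
\end{equation}
The same argument applies to $G^*$. In particular it bounds $\xi_i'=\ba^*G^{(i)}\bh_i$ and proves the last assertion of the lemma. Since the fourth moments of the entries are bounded, we also have w.o.p.
\begin{equation}\label{eq.xi4}
\E_i|\xi_i|^4+\E_i|\xi_i'|^4\le C(R/n)^2 .
\end{equation}

\emph{Step 2: deleting one row.} Let $T=\sqrt nG_{\ba\bb}$ and $T^{(i)}=\sqrt n\,\ba^*G^{(i)}\bb$. From now on $i$ ranges over the support of $\ba$, so that $b_i=0$. By \eqref{eq.y} and \eqref{eq.schur},
\[
T=-\sqrt n\sum_i\bar a_iG_{ii}\xi_i,\qquad T-T^{(i)}=-\sqrt n\,G_{ii}(\bar a_i-\xi_i')\xi_i .
\]
Put $t_i=\sqrt n|a_i\xi_i|$ and $\rho_i=\sqrt n|\xi_i\xi_i'|$, so that $|T-T^{(i)}|\le C(t_i+\rho_i)$ w.o.p. Write $|T|^p=TF(T)$ with $F(w)=\bar w|w|^{p-2}$, and use $|F(w+d)-F(w)|\le C(|d||w|^{p-2}+|d|^{p-1})$. As $T^{(i)}$ does not depend on column $i$,
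\begin{align}
\E|T|^p\le{}&\sum_i\sqrt n|a_i|\,\E\Big(|\E_iG_{ii}\xi_i|\,|T^{(i)}|^{p-1}\Big)
+C\sum_i\E\Big(\E_i(t_i^2+t_i\rho_i)\,|T^{(i)}|^{p-2}\Big)\notag\\
&+C\sum_i\E\big(t_i^p+t_i\rho_i^{p-1}\big).\label{eq.three}
\end{align}
We bound the three sums using $\sum|a_i|\le\sqrt n$ and $\sum|a_i|^2\le1$.

\emph{Step 3: the first two sums.} By \eqref{eq.schur}, $G_{ii}=m_i+m_i^2Z_i+m_i^2G_{ii}Z_i^2$. We have $\E_i\xi_i=0$ and, w.o.p.,
\[
|\E_iZ_i\xi_i|\le\sum_{j\ne i}\E|h_{ji}|^3\,|G^{(i)}_{jj}y_j^i|\le Cn^{-1}R^{1/2}.
\]
By \eqref{eq.Z} and \eqref{eq.apriori}, $\E_i|G_{ii}Z_i^2\xi_i|\le Cn^{\epsilon-1}R\chi$. Together with \eqref{eq.chi} and \eqref{eq.xi4}, this gives w.o.p.
\begin{equation}\label{eq.first}
|\E_iG_{ii}\xi_i|\le Cn^{-1}R^{3/4},\qquad \E_i(t_i^2+t_i\rho_i)\le C|a_i|^2R+Cn^{-1/2}|a_i|R^{3/2}.
\end{equation}

\emph{Step 4: the third sum.} By \eqref{eq.apriori} and \eqref{eq.xi4}, $\rho_i\le n^{2\epsilon}R^{1/4}$ and $t_i\le n^{1/2+\epsilon}|a_i|\chi$ w.o.p., while $\E\rho_i^2\le CR^2/n$. Hence
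\begin{equation}\label{eq.rho}
\E\rho_i^p\le CR^{3p/4},\qquad \sum_i\E t_i\rho_i^{p-1}\le Cn^{2p\epsilon}\chi R^{2+(p-3)/4}\le CR^{3p/4}.
\end{equation}
For $t_i$, inequality \eqref{eq.ros} gives w.o.p.
\[
\E_it_i^p\le C|a_i|^pR^{p/2}+C\sum_{j\ne i}\E_i|a_iv_{ji}y_j^i|^p .
\]
Split the sum according to the last bound in \eqref{eq.apriori}. If $|y^i_j|\le C|x_j|$, then $|a_iv_{ji}y_j^i|\le CK$ by \eqref{eq.trunc}, and these terms add up to at most $C|a_i|^2$. For the other indices $|y_j^i|\le n^\epsilon\chi$, and \eqref{eq.trunc} gives $|a_iv_{ji}y_j^i|\le Cn^\epsilon R^{1/8}$. These terms add up to at most
\[
C(n^\epsilon R^{1/8})^{p-4}|a_i|^4(n^\epsilon\chi)^2\|\by^i\|^2\le C|a_i|^4n^{p\epsilon-1/2}R^{(p+6)/8}.
\]
Thus $\E t_i^p\le C|a_i|^2R^{p/2}$.

This bound and \eqref{eq.rho} show that $\|T^{(i)}\|_p\le CN$, where $N=\|T\|_p+R^{3/4}$. Inserting all the estimates into \eqref{eq.three} yields
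\[
\|T\|_p^p\le C\big(R^{3/4}N^{p-1}+R^{3/2}N^{p-2}+R^{3p/4}\big).
\]
Hence $\|T\|_p\le CR^{3/4}$.
\end{proof}

\begin{lem}\label{lem.iso}
Let $z\in\mathbf S$ with $\eta\ge n^{-3/5}$, and let $\ba\in\mathcal X$. Then $|G_{\ba\ba}|\le C$ w.o.p. The conclusions of Lemma \ref{lem.main} hold with $R=C/\eta$, and
\[
\Big\|\sqrt n\sum_{i\ne j}\bar a_iG_{ij}a_j\Big\|_p\le C_p\eta^{-3/4}.
\]
\end{lem}

\begin{proof}
Let $J$ be a uniformly random subset of $\{1,\dots,n\}$, and let $\ba_J$ be the restriction of $\ba$ to $J$, extended by zeros. The off-diagonal sum equals $4\,\E_JG_{\ba_J\ba_{J^c}}$. So under the hypotheses of Lemma \ref{lem.main} its $L^p$ norm is at most $C_pn^{-1/2}R^{3/4}\le C_pn^{-1/80}$. With Lemma \ref{lem.weak} for the diagonal part, this gives $|G_{\ba\ba}|\le C$ w.o.p.

The bound $|G_{\ba\ba}|\le C$ is trivial for $\eta\ge1$. Suppose that it holds at height $\eta'$, and let $\max(n^{-3/5},n^{-1/25}\eta')\le\eta\le\eta'$. The function $\eta\,\Im G_{\ba\ba}(E+\ii\eta)$ increases with $\eta$, so $\|G\ba\|^2\le Cn^{1/25}/\eta\le n^{13/20}$ w.o.p. The first paragraph gives $|G_{\ba\ba}|\le C$ at height $\eta$. Fifteen steps reach $n^{-3/5}$. Finally, apply Lemma \ref{lem.main} again with $R=C/\eta$.
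\end{proof}

The diagonal entries need separate treatment, because $\sum_j|v_{ij}|^2$ has only two moments. For $\eta_0\le\eta\le1$ put
\[
\|g\|_{p,\eta}^p=\frac1\eta\int_{-4}^4\int_{\eta/2}^{3\eta/2}|g(E+\ii\eta')|^p\,d\eta'\,dE .
\]
For analytic $g$, the mean value inequality on discs of radius $\eta/2$ gives
\begin{equation}\label{eq.sub}
\sup_{|E|\le3}|g(E+\ii\eta)|\le C\eta^{-1/p}\|g\|_{p,\eta}.
\end{equation}

\begin{lem}\label{lem.diag}
For $\eta_0\le\eta\le1$ and $i\ne j$, the quantities
\[
\E\|G_{ii}-\avG\|_{4,\eta}^2,\qquad \E\|G_{ij}\|_{4,\eta}^2,\qquad \E\|G_{\be_i\bx}-x_iG_{ii}\|_{4,\eta}^2,\qquad \E\|G_{\bx\be_i}-\bar x_iG_{ii}\|_{4,\eta}^2
\]
are at most $C/(n\eta)$.
\end{lem}

\begin{proof}
By \eqref{eq.schur}, interlacing and Lemma \ref{lem.weak}, w.o.p.
\[
|G_{ii}-\avG|\le C\Big(|Z_i|+\frac1n\sum_l|Z_l|+\frac1{n\eta}\Big).
\]
We split $Z_i$ into three parts. The term $h_{ii}$ has second moment $O(1/n)$. For the diagonal part of the quadratic form, apply \eqref{eq.type} in $L^4$, conditionally on the minor:
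\[
\E\Big\|\sum_{l\ne i}(|h_{li}|^2-n^{-1})G^{(i)}_{ll}\Big\|_{4,\eta}^2\le\frac C{n^2}\sum_l\E\|G_{ll}^{(i)}\|_{4,\eta}^2\le\frac Cn .
\]
At each point $z$, two applications of \eqref{eq.ros} bound the fourth moment of the off-diagonal part by $Cn^{-4}\E\|G^{(i)}\|_{HS}^4\le C(n\eta)^{-2}$. This proves the first bound.

By \eqref{eq.schur}, each of the other three functions is $-G_{ii}$ times a linear form in $\bh_i$ or $\bar\bh_i$. By Lemmas \ref{lem.weak} and \ref{lem.iso}, its coefficient vector has squared norm at most $C/\eta$ w.o.p. Its fourth moment is therefore at most $C(n\eta)^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.tight} under \emph{(H1)}]
We have
\[
f=\sum_i|x_i|^2\sqrt n\,(G_{ii}-\avG)+\sqrt n\sum_{i\ne j}\bar x_iG_{ij}x_j .
\]
For the first sum use Lemma \ref{lem.diag} and \eqref{eq.sub} with $p=4$. For the second use Lemma \ref{lem.iso} and \eqref{eq.sub} with $p=8$. The resulting bounds are $C\eta^{-3/4}$ and $C\eta^{-7/8}$, which proves (I).

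By Lemmas \ref{lem.weak} and \ref{lem.iso} and a union bound over a net, w.o.p.\ $\Im G_{\bx\bx}$ and all $\Im G_{ii}$ are bounded on the line $\eta=\eta_0$, $|E|\le4$. The spectral measures of $\bx$ and of the $\be_i$ then give mass at most $C\eta_0$ to each subinterval of $[-3,3]$ of length $\eta_0$. So if $\|M_n\|_{op}<3$ and $\ba\in\{\bx,\be_1,\dots,\be_n\}$,
\begin{equation}\label{eq.mass}
\ba^*|r_E|(M_n)\ba\le C\eta_0\log n,\qquad \ba^*P_\lambda\ba\le C\eta_0 .
\end{equation}
Since $\sqrt n\eta_0=2n^{-1/10}$, statements (II) and (III) follow. As $K$ is arbitrary, Lemma \ref{lem.crit} applies.
\end{proof}

\section{Tightness for general observables}

Let $\pi$ be a uniform random permutation of $\{1,\dots,n\}$, and write $A^\pi=(A_{\pi(i)\pi(j)})$. When $v_{12}$ and $\bar v_{12}$ have the same law, so do $M_n^\pi$ and $M_n$.

\begin{lem}\label{lem.perm}
Let $\mathcal B=L^p(\mu;\mathcal H)$ be as in \eqref{eq.type}.

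(1) Let $\cL$ be a linear map from $n\times n$ matrices to $\mathcal B$, and let $\Theta$ be the average over $i\ne j$ of
\[
\|\cL(\be_i\be_i^*)\|^2+\|\cL(\be_i\be_j^*)\|^2+\|\cL(\be_i\be^*)\|^2+\|\cL(\be\be_i^*)\|^2 .
\]
If $\|A\|_{HS}\le1$ and $\tr A=\be^*A\be=0$, then $\E\|\cL(A^\pi)\|^2\le C_p\Theta$.

(2) If $y_1,\dots,y_n\in\mathcal B$ have sum zero, then $\E\max_k\|\sum_{i\le k}y_{\pi(i)}\|^2\le C_p\sum_i\|y_i\|^2$.
\end{lem}

\begin{proof}
For a $\mathcal B$-valued function $F$ on permutations and a uniform transposition $\varsigma$,
\begin{equation}\label{eq.poinc}
\E\|F(\pi)-\E F\|^2\le C_p\,n\,\E\|F(\pi)-F(\pi\varsigma)\|^2 .
\end{equation}
To see this, reveal $\pi(1),\pi(2),\dots$ in turn. The $k$-th martingale difference is the conditional expectation of $F(\pi)-F(\pi\circ(k\,J))$, where $J$ is uniform on $\{k,\dots,n\}$. Apply \eqref{eq.type} and Jensen's inequality, and then average over the order in which the positions are revealed.

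(1) The hypotheses give $\E A^\pi=0$. By \eqref{eq.poinc}, it suffices to bound $\E\|\cL(A^\pi-A^{\pi\varsigma})\|^2$ by $C\Theta/n$. Let $\varsigma=(i\,j)$. The matrix $A^\pi-A^{\pi\varsigma}$ is supported on rows and columns $i,j$. Its four entries with both indices in $\{i,j\}$ contribute at most $C\Theta/n$, since each entry of $A^\pi$ has mean square at most $1/n$. The rest consists of eight sums of the form
\[
U=\sum_{k\ne i,j}A^\pi_{ak}\,\cL(\be_c\be_k^*),\qquad a,c\in\{i,j\},
\]
or of the transposed form.

Condition on $i,j,\pi(i),\pi(j)$. By \eqref{eq.poinc} on the remaining $n-2$ points, the fluctuation of $U$ has mean square at most $Cn\cdot n^{-2}\Theta$ after averaging over the conditioning. The conditional mean of $U$ is
\[
\Big(\frac1{n-2}\sum_{k\ne i,j}A^\pi_{ak}\Big)\Big(\sqrt n\,\cL(\be_c\be^*)-\cL(\be_c\be_i^*)-\cL(\be_c\be_j^*)\Big).
\]
For fixed $i,j$, the first factor has mean square at most $Cn^{-2}$. The second does not depend on $\pi$, and its squared norm has average at most $Cn\Theta$. This proves (1).

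(2) Let $S_k=\sum_{i\le k}y_{\pi(i)}$ and $k_0=\lceil n/2\rceil$. The sequence $S_k/(n-k)$ is a martingale. By Doob's inequality and \eqref{eq.poinc},
\[
\E\max_{k\le k_0}\|S_k\|^2\le C\,\E\|S_{k_0}\|^2\le C_p\sum_i\|y_i\|^2 .
\]
For $k>k_0$, reverse the order.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.tight} under \emph{(H2)}]
Use the uniform truncation. Decompose $A=c(\be\be^*-I/n)+A'$ orthogonally, so that $|c|\le C$ and $A'$ satisfies the hypotheses of Lemma \ref{lem.perm}(1). The quantities in (I)--(III) are subadditive in $A$, and Section 4 with $\bx=\be$ handles the first summand. For $A'$ we use three linear maps:
\begin{align*}
\cL_1(B)&=\sqrt n\tr B(G-\avG I)&&\text{with the norm }\|\cdot\|_{4,\eta},\\
\cL_2(B)&=\big(\sqrt n\tr Br_E(M_n)\big)_{E\in\mathcal T}&&\text{with the }\ell^{100}\text{ norm},\\
\cL_3(B)&=(P_\lambda BP_\lambda)_\lambda&&\text{with the }\ell^{100}\text{ sum of Hilbert--Schmidt norms}.
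\end{align*}
Here $\mathcal T$ consists of the eigenvalues and the points of $n^{-3}\mathbb Z\cap[-3,3]$. The norms $\|\cL_r(B)\|$ do not change when $M_n$ and $B$ are permuted together. Hence $\|\cL_r(A')\|$ has the same law as $\|\cL_r(A'^\pi)\|$, with $\pi$ independent of $M_n$. This remains true on any permutation invariant event, and we may apply Lemma \ref{lem.perm} conditionally on $M_n$.

For $\cL_1$, Lemma \ref{lem.diag} with $\bx=\be$ gives $\E\Theta\le C/\eta$. By \eqref{eq.sub}, (I) holds for $A'$.

For $\cL_2$ and $\cL_3$, restrict to the invariant event on which $\|M_n\|_{op}<3$, \eqref{eq.mass} holds with $\bx=\be$, and all multiplicities are at most $Cn^{1/10}$. Its probability tends to one; the multiplicity bound comes from Lemma \ref{lem.weak} at $\eta=n^{-9/10}$. By \eqref{eq.mass} and the Cauchy--Schwarz inequality,
\[
\Theta^{1/2}\le Cn^{3/100-1/10}\log n\quad\text{for }\cL_2,\qquad \Theta^{1/2}\le Cn^{1/100}\eta_0\quad\text{for }\cL_3 .
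\]
Between consecutive points of $\mathcal T$ the process $Y_n$ is constant, and $Y_{n,\eta_0}$ is $Cn^2$-Lipschitz. So the first bound gives (II). For (III), use $\tr|P_\lambda A'P_\lambda|\le Cn^{1/20}\|P_\lambda A'P_\lambda\|_{HS}$ and $\frac12+\frac1{20}+\frac1{100}<\frac35$. Now apply Lemma \ref{lem.crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.3} when $\E|v_{12}|^4<\infty$]
We have $B_n(s,\cdot)=\sqrt{\beta/2}\,X_n^{A_s}$, where
\[
A_s=n^{-1/2}\sum_{i\le ns}(\be_i\be_i^*-I/n).
\]
Repeat the preceding proof with Lemma \ref{lem.perm}(2) and $y_i=n^{-1/2}\cL_r(\be_i\be_i^*-I/n)$. It gives (I)--(III) for $A_s$ with an additional supremum over $s$ inside. Thus \eqref{eq.smooth}, the Lipschitz bound in $E$ and the change of time in Lemma \ref{lem.crit} all hold uniformly in $s$.

For tightness it remains to control, at fixed $E$ and $\eta$, the dependence on $s$ of
\[
\widetilde Y_{n,\eta}(E)=\sum_{i\le ns}y_i,\qquad y_i=\frac1\pi\int_{-3}^E\Im(G_{ii}-\avG)(E'+\ii\eta)\,dE' .
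\]
These $y_i$ are exchangeable and have sum zero. By Lemma \ref{lem.diag} and \eqref{eq.sub}, $V=\sum y_i^2$ has bounded expectation. By Lemma \ref{lem.weak}, $\max|y_i|\to0$ in probability. We use the following fact \cite[Theorem 24.1]{Bi}: if numbers with sum $0$, sum of squares $1$ and vanishing maximum are put in random order, their partial sum process converges to $W^\circ$. Apply it conditionally to $y_i/\sqrt V$ when $V\ge\varepsilon$, and use Lemma \ref{lem.perm}(2) when $V<\varepsilon$. This proves $C$-tightness in $s$, and hence that of $B_n$.

To identify the limit, apply Lemma \ref{lem.poly} to finitely many $A_s$. Here $\alpha_3=s_2=0$ and $\tr A_sA_{s'}\to s\wedge s'-ss'$. The variables $\alpha_1$ and $\alpha_2$ depend on disjoint sets of entries, and each satisfies Lindeberg's condition. Their variances are $\kappa_1\tr A_s^2$ and $(1-2/n)\kappa_2\tr A_s^2$. So the $\zeta_k(A_s)$ converge jointly to Gaussian variables, independent for different $k$, with covariance $\kappa_k(s\wedge s'-ss')$. By \eqref{eq.parts} this determines the limit. Since the $p_k$ are orthonormal, the limit is the bivariate bridge exactly when $\kappa_k=2/\beta$ for all $k$.
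\end{proof}

\section{Necessity of the moment conditions}

In this section $M_n$ is not truncated, no fourth moment is assumed, and $z=\ii$.

\begin{lem}\label{lem.nec}
If $\E|v_{12}|^4=\infty$, then $\sqrt n\,|G_{11}-\avG|\to\infty$ in probability.
\end{lem}

\begin{proof}
Fix $L\ge1$ and put $m=\langle G^{(1)}\rangle$. By the semicircle law, $\Im m\ge1/2$ with probability tending to one. On this event, $|G_{11}-\avG|\le L/\sqrt n$ implies $|1/G_{11}-1/m|\le CL/\sqrt n$.

Now $\Im(1/G_{11})=-1-\bh_1^*(\Im G^{(1)})\bh_1$, and the off-diagonal part of this quadratic form has second moment at most $2/n$. So, outside an event of probability $2/L^2$, the sum
\[
\sum_{j\ge2}w_j|v_{j1}|^2,\qquad w_j=\Im G^{(1)}_{jj}\in[0,1],
\]
must lie in an interval of length $CL\sqrt n$ determined by the minor. At least $n/4$ of the $w_j$ exceed $1/4$.

Esseen's inequality \cite[Chapter III]{Pe} says that a sum of independent variables $U_j$ lies in a given interval of length $\ell$ with probability at most $C\ell(\sum_j\E\min(|\widetilde U_j|,\ell)^2)^{-1/2}$, where $\widetilde U_j$ is the symmetrization of $U_j$. Let $\widetilde U$ be the symmetrization of $|v_{12}|^2$. Conditionally on the minor, the inequality gives the bound
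\[
CL\big(\E\min(|\widetilde U|/4,L\sqrt n)^2\big)^{-1/2}.
\]
This tends to zero, because $\E\widetilde U^2=\infty$. Hence $\limsup_n\Pp(\sqrt n|G_{11}-\avG|\le L)\le2/L^2$ for every $L$. The left side increases with $L$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
(1) Suppose that the conditions hold and $\|\bx\|_\infty\to0$. Then $\alpha_3=0$, $\E\alpha_2^2\le C\|\bx\|_\infty^2$, and $s_k^2\to2/\beta$ for each $k\ge2$. By Lindeberg's theorem, $\alpha_1\Rightarrow N(0,2/\beta)$. Theorem \ref{th.2} gives $X_n\Rightarrow\sum_kg_k\phi_k$, which is $W^\circ$.

Conversely, suppose that $X_n\Rightarrow W^\circ$ whenever $\|\bx\|_\infty\to0$. Put $Q(\bx)=\sqrt n\,\bx^*(G-\avG I)\bx$. The function $(\lambda-\ii)^{-1}$ has bounded variation, so summation by parts gives $|Q(\bx)|\le C\sup_t|X_n(t)|$ for unit vectors $\bx$. Hence there are $L$ and $\theta\in(0,1)$ such that, for all large $n$,
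\[
\Pp(|Q(\bx)|>L)\le1/10\quad\text{for all unit vectors with }\|\bx\|_\infty\le\theta .
\]
Otherwise we could extract a sequence of vectors contradicting the hypothesis. With $\bw=(n-1)^{-1/2}(0,1,\dots,1)^T$,
\[
2\theta^2Q(\be_1)=Q(\bw+\theta\be_1)+Q(\bw-\theta\be_1)-2Q(\bw).
\]
So $Q(\be_1)$ is bounded by a constant with probability at least $7/10$. By Lemma \ref{lem.nec}, $\E|v_{12}|^4<\infty$.

Lemma \ref{lem.tight} and \eqref{eq.parts} now show that $X_n\Rightarrow W^\circ$ implies
\begin{equation}\label{eq.gauss}
\zeta_k\Rightarrow N(0,2/\beta)\quad\text{for every }k\ge1 .
\end{equation}
Take $x_i=n^{-1/2}$ for $i\le n/2$ and $x_i=wn^{-1/2}$ for $i>n/2$. Here $|w|=1$, and $w=1$ in the real case. Then $\zeta_1=\alpha_1$ is asymptotically normal with variance $1+\frac12\Re\sigma+\frac12\Re(w^2\sigma)$. In the complex case this must equal $1$ for all $w$, so $\sigma=0$. Lemma \ref{lem.poly} therefore applies in both cases. It shows that $\zeta_3$ is asymptotically normal with mean $\lim\alpha_3=\frac12\Re\tau+\frac12\Re(w\tau)$. Thus $\tau=0$.

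(2) Only necessity needs proof. By (1) the fourth moment is finite, so \eqref{eq.gauss} holds for every sequence $\bx$. For $\bx=\be_1$ and $k=1$ it gives $v_{11}\sim N(0,2/\beta)$. For $\bx=(\be_1+w\be_2)/\sqrt2$ it gives
\[
\tfrac12(v_{11}+v_{22})+\Re(wv_{12})\sim N(0,2/\beta).
\]
Dividing characteristic functions, we get $\Re(wv_{12})\sim N(0,1/\beta)$. This holds for $w=1$ in the real case and for all $|w|=1$ in the complex case. Hence $M_n$ is the GOE, resp.\ the GUE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.3} when $\E|v_{12}|^4=\infty$]
Put $y_i=G_{ii}-\avG$, $V=\sum|y_i|^2$ and $S=\sum_{i\le n/2}y_i$. The $y_i$ are exchangeable and have sum zero. By Lemma \ref{lem.nec}, for each $L$ at least half of them satisfy $n|y_i|^2>L$ with probability tending to one. So $V\to\infty$ in probability.

Given the unordered values $y_i$, the variable $S$ is the sum of a sample drawn without replacement. Its conditional second moment is at least $V/5$. Its conditional fourth moment is at most $CV^2$, by comparison with sampling with replacement \cite[Theorem 4]{Ho}. The Paley--Zygmund inequality gives $\Pp(|S|^2\ge V/10)\ge c>0$. Summation by parts gives $|S|\le C\sup_t|B_n(1/2,t)|$, so $(B_n)_{n\ge1}$ is not tight.
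\end{proof}

\end{document}
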